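\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,url,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Gam}{\Gamma}
\newcommand{\Del}{\Delta}
\newcommand{\bs}{\backslash}
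\newcommand{\lra}{\longrightarrow}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\OB}{\mathcal{O}\mathbb{B}_{\mathrm{dR}}}

\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\inv}{inv}

\title{Cohomological nonvanishing for profinite completions of all complex hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Gam$ be any lattice in $\PU(n,1)$ and $p$ be any prime. This paper shows that $H^j(\wh{\Del}, \bbF_p) \neq 0$ for all sufficiently small open subgroups $\wh{\Del}$ of the profinite completion $\wh{\Gam}$ and all $j$ up to the virtual cohomological dimension of $\Gam$. In particular, the algebraic fundamental group of every smooth compact $n$-dimensional ball quotient has $p$-cohomological dimension at least $2n$ for every $p$. Stover proved this for cocompact arithmetic lattices of simplest type and large $p$. The proof given here uses $p$-adic Hodge theory and needs neither arithmeticity nor a nonzero first Betti number. For cocompact arithmetic lattices, the subgroups that work for all primes simultaneously are also determined.
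\end{abstract}

\section{Introduction}\label{sec:Intro}

Let $\Gam$ be a group and $\wh{\Gam}$ its profinite completion. Every finite $\Gam$-module $M$ gives comparison maps
\begin{equation}\label{eq:Good}
H^j(\wh{\Gam}, M) \lra H^j(\Gam, M),
\end{equation}
and Serre calls $\Gam$ \emph{good} when all of them are bijective \cite[\S I.2.6]{Serre}. Suppose $\Gam$ is a lattice in $\PU(n,1)$, the group of holomorphic automorphisms of the unit ball $\bbB^n \subset \bbC^n$. If $\Gam$ is torsion-free, then $\wh{\Gam}$ is the algebraic fundamental group of the variety $\Gam \bs \bbB^n$. These lattices are good for $n = 1$, and goodness is open for $n \ge 2$.

The virtual cohomological dimension $\vcd(\Gam)$ is $2n$ if $\Gam$ is cocompact and $2n-1$ otherwise. Goodness predicts that open subgroups of $\wh{\Gam}$ have cohomology in every degree up to $\vcd(\Gam)$. Stover confirmed this for cocompact arithmetic lattices \emph{of simplest type}, those defined by hermitian forms over CM fields. He found an open subgroup $\wh{\Gam}_0$ such that each open $\wh{\Del} \le \wh{\Gam}_0$ has $H^j(\wh{\Del}, \bbF_p) \neq 0$ for $j \le 2n$ once $p$ is sufficiently large \cite[Thm.\ 1.1]{Stover}. He raised the questions of whether all primes are allowed and whether anything similar holds for other lattices \cite[Rems.\ 1.5, 1.6]{Stover}. His classes are pulled back from Albanese varieties, and it is not known whether a general ball quotient has a finite cover with nontrivial Albanese variety.

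The main result of this paper removes the restrictions on both the lattice and the prime.

\begin{thm}\label{thm:Main}
Let $\Gam < \PU(n,1)$ be any lattice and $p$ be any prime. There is an open subgroup $\wh{\Gam}_0 \le \wh{\Gam}$ such that
\[
H^j(\wh{\Del}, \bbF_p) \neq 0
\]
for all open subgroups $\wh{\Del} \le \wh{\Gam}_0$ and all $0 \le j \le \vcd(\Gam)$. In particular, this holds for all $0 \le j \le 2n$ when $\Gam$ is cocompact.
\end{thm}

This includes the nonarithmetic lattices and the arithmetic lattices constructed from division algebras, for example fundamental groups of fake projective planes. Writing $\cd_p$ for $p$-cohomological dimension, one obtains the following extension of \cite[Cor.\ 1.2]{Stover}.

\begin{cor}\label{cor:Main}
If $\Gam < \PU(n,1)$ is a lattice, then $\cd_p(U) \ge \vcd(\Gam)$ for every open subgroup $U \le \wh{\Gam}$ and every prime $p$. Hence $\vcd(\wh{\Gam}) \ge \vcd(\Gam)$.
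\end{cor}

\begin{proof}
One has $\cd_p(U) \ge \cd_p(U \cap \wh{\Gam}_0)$ by \cite[\S I.3.3]{Serre}, and Theorem \ref{thm:Main} applies to $U \cap \wh{\Gam}_0$.
\end{proof}

The subgroup $\wh{\Gam}_0$ in Theorem \ref{thm:Main} depends on $p$, whereas Stover's does not. The second result says exactly when a cocompact arithmetic lattice works for all primes at once. Here $b_1$ is the first Betti number, and $\Del$ denotes the finite index subgroup of $\Gam$ corresponding to an open subgroup $\wh{\Del}$.

\begin{thm}\label{thm:Main2}
For a cocompact arithmetic lattice $\Gam < \PU(n,1)$, the following are equivalent:
\begin{enumerate}
\item $b_1(\Gam) > 0$;
\item $H^j(\wh{\Del}, \bbF_p) \neq 0$ for all open $\wh{\Del} \le \wh{\Gam}$, all $0 \le j \le 2n$, and all primes $p$.
\end{enumerate}
When they hold, there is an open subgroup $\wh{\Gam}_1$ such that $\dim H^j(\wh{\Del}, \bbF_p) \ge b_1(\Del)/2$ for all open $\wh{\Del} \le \wh{\Gam}_1$, all $0 < j < 2n$, and all $p$.
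\end{thm}

Lattices of simplest type have finite index subgroups with $b_1 > 0$ \cite{Kazhdan}. Thus \cite[Thm.\ 1.1]{Stover} holds for all primes with a single $\wh{\Gam}_0$. Since $b_1(\Del)$ is then unbounded \cite{Venky}, so is the dimension of $H^j(\wh{\Del}, \bbF_p)$ in each degree $0 < j < 2n$; compare the range $j < \frac{n+1}{2}$ in \cite[Thm.\ 1.4]{Stover}.

\subsubsection*{Comments on the main results}

\begin{rem}
The range of degrees in Theorem \ref{thm:Main} cannot be enlarged for any lattice that is good. Also, $H^1(\wh{\Gam}_0, \bbF_p) \neq 0$ for infinitely many $p$ forces $b_1(\Gam_0) > 0$. Making $\wh{\Gam}_0$ independent of $p$ in general would therefore require showing that every lattice has a finite index subgroup with infinite abelianization.
\end{rem}

\begin{rem}
This paper does not decide goodness, and it gives no upper bound on $\vcd(\wh{\Gam})$. For a general cocompact lattice, the proof of Theorem \ref{thm:Main} does not show that the map \eqref{eq:Good} is nonzero in degree $2n$. The class that it detects lives on a model of the ball quotient over a $p$-adic field.
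\end{rem}

\subsubsection*{Comments on the proofs and organization of the paper}

A model $X$ of a compact ball quotient over a $p$-adic field has a fundamental class in \'etale cohomology of degree $2n+2$. The main step is to show that a nonzero multiple of it is the top Chern class of $\bbV \otimes \Oh$, where $\bbV$ is a $p$-adic local system of rank $n+1$ and $\Oh$ is the completed structure sheaf. This class comes from $\pi_1(X)$. The Galois group accounts for at most two of its degrees, which leaves $2n$ for $\wh{\Gam}$.

The idea of taking Chern classes of $\bbV \otimes \Oh$ and evaluating them with the Hodge--Tate filtration is due to Pan and Petrov \cite{PP}, in their work on characteristic classes of $p$-adic local systems. The special case of their computation needed here is proved in full. The construction of $\bbV$ rests on theorems of Esnault--Groechenig \cite{EG} and Petrov \cite{Petrov}, together with a counting argument in the spirit of \cite{EG2}. Theorem \ref{thm:Main2} is more elementary and refines Stover's use of cup products.

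Section \ref{sec:Proof} proves the main results assuming one technical theorem. Section \ref{sec:Local} constructs $\bbV$, and Section \ref{sec:Chern} computes its Chern class and proves that theorem.

\section{Proofs of the main results}\label{sec:Proof}

Fix a prime $p$ and a field isomorphism $\bbC \cong \ol{\bbQ}_p$. A \emph{$p$-adic field} is a finite extension $k$ of $\bbQ_p$ in $\ol{\bbQ}_p$. Its absolute Galois group $\Gal_k$ has $\cd_p(\Gal_k) = 2$ \cite[\S II.5]{Serre}. Any finite collection of complex varieties, coherent sheaves, and morphisms is defined over some $p$-adic field. Throughout, $q$ is a power of $p$ and $\mu_q$ is the group of $q^{th}$ roots of unity. Cohomology of profinite groups is continuous, and $\pi_1$ of a scheme is its \'etale fundamental group.

The proof of the following theorem occupies Sections \ref{sec:Local} and \ref{sec:Chern}.

\begin{thm}\label{thm:Tech}
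Let $\Gam < \SU(n,1)$ be a torsion-free cocompact lattice with $n \ge 2$. There are $p$-adic fields $L \subseteq k$, a model $X$ of $\Gam \bs \bbB^n$ over $k$, and a continuous representation $\rho : \pi_1(X) \to \GL_{n+1}(L)$ with the following property. Let $k'/k$ be finite, $Y \to X_{k'}$ be a finite \'etale cover with $Y$ geometrically connected over $k'$, and $G$ be the image of $\pi_1(Y)$ in $\GL_{n+1}(L) \times \Gal_{k'}$. Then the inflation map
\[
H^{2n+2}\big(G, \mu_q^{\otimes (n+1)}\big) \lra H^{2n+2}\big(\pi_1(Y), \mu_q^{\otimes (n+1)}\big)
\]
is nonzero for all sufficiently large $q$.
\end{thm}

Two facts about profinite groups convert this into a statement about trivial coefficients in all lower degrees.

\begin{lem}\label{lem:Devissage}
Let $N$ be a profinite group with $H^j(N, \bbF_p) = 0$. Then $H^j(N, M) = 0$ for every discrete $p$-primary module $M$ on which $N$ acts through a pro-$p$ group.
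\end{lem}

\begin{proof}
The module $M$ is the directed union of its finite submodules, and all their composition factors are the trivial module $\bbF_p$. Apply the long exact sequence and pass to the limit.
\end{proof}

\begin{prop}\label{prop:Descend}
Let $1 \to N \to \Pi \to Q \to 1$ be an exact sequence of profinite groups with $\cd_p(Q) \le 2$, and let $G$ be a profinite quotient of $\Pi$ in which $N$ has pro-$p$ image. Suppose $H^{d+2}(G, A) \to H^{d+2}(\Pi, A)$ is nonzero for some discrete $p$-primary $G$-module $A$. Then $H^j(N, \bbF_p) \neq 0$ for all $0 \le j \le d$.
\end{prop}

\begin{proof}
Set $M_{d+2} = A$. For $i = d+1, \dots, 0$, define $G$-modules by exact sequences
\[
0 \lra M_{i+1} \lra I_i \lra M_i \lra 0,
\]
where $I_i$ is the coinduced module of continuous maps $G \to M_{i+1}$. The connecting maps $\delta : H^i(G, M_i) \to H^{i+1}(G, M_{i+1})$ are onto. Inflation therefore gives classes $x_i \in H^i(\Pi, M_i)$ with $\delta x_i = x_{i+1}$ and $x_{d+2} \neq 0$. In particular, every $x_i$ is nonzero.

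Let $F^\bullet$ be the filtration on $H^*(\Pi, M)$ from the Hochschild--Serre spectral sequence. It is defined by filtering the double complex $C^a\big(Q, C(\Pi^{b+1}, M)^N\big)$ by the index $a$, where $C$ denotes continuous cochains or maps. Each term of this complex is an exact functor of $M$, so connecting maps send $F^a$ into $F^a$. The quotient $F^a/F^{a+1}$ of $H^{a+b}(\Pi, M)$ is a subquotient of $H^a(Q, H^b(N, M))$. Hence $F^3 = 0$ for $p$-primary $M$.

Suppose $H^j(N, \bbF_p) = 0$ for some $j \le d$. Lemma \ref{lem:Devissage} gives $H^j(N, M_i) = 0$ for all $i$, so $F^a = F^{a+1}$ on $H^{a+j}(\Pi, M_i)$ for all $a$. Taking $a = 0,1,2$ in turn,
\[
x_j \in F^0 = F^1, \qquad x_{j+1} = \delta x_j \in F^1 = F^2, \qquad x_{j+2} = \delta x_{j+1} \in F^2 = F^3 = 0.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
For $n = 1$, any torsion-free $\Gam_0$ of finite index works, because surface groups and free groups are good. Assume $n \ge 2$.

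Suppose first that $\Gam$ is cocompact. Its preimage in $\SU(n,1)$ is virtually torsion-free, so after passing to a finite index subgroup one can assume that $\Gam$ is as in Theorem \ref{thm:Tech}. The compact group $\rho(\wh{\Gam})$ has an open pro-$p$ subgroup; let $\wh{\Gam}_0$ be its preimage in $\wh{\Gam}$. Given an open $\wh{\Del} \le \wh{\Gam}_0$, the cover $\Del \bs \bbB^n \to \Gam \bs \bbB^n$ has a model $Y \to X_{k'}$ for some finite $k'/k$, and there is an exact sequence
\[
1 \lra \wh{\Del} \lra \pi_1(Y) \lra \Gal_{k'} \lra 1.
\]
The image of $\wh{\Del}$ in the group $G$ of Theorem \ref{thm:Tech} is the pro-$p$ group $\rho(\wh{\Del})$. Proposition \ref{prop:Descend} with $d = 2n$ finishes this case.

Now suppose that $\Gam$ is not cocompact. The traces of $\Ad(\Gam)$ lie in the ring of integers of a number field; this is deduced from \cite{EG} in \cite[\S 1.3]{BU} (see also \cite{BFMS}). Since $\Ad(\Gam)$ is absolutely irreducible, nondegeneracy of the trace form shows that its $\bbZ$-span is a finitely generated abelian group. Left multiplication on this ring gives a faithful representation $\Gam \to \GL_m(\bbZ)$ that takes unipotent elements to unipotent elements. Let $\Gam_0$ be the kernel of its reduction modulo $p$. For $\Del \le \Gam_0$ of finite index, the closure $K$ of $\Del$ in $\GL_m(\bbZ_p)$ is a pro-$p$ quotient of $\wh{\Del}$.

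Let $U < \Del$ be the group of unipotent elements fixing a cusp, which is a lattice in the Heisenberg group of dimension $2n-1$. Its pro-$p$ completion $U_p$ is a direct factor of $\wh{U}$. The center of $U_p$ is a copy of $\bbZ_p$ generated by a nontrivial unipotent element, so it injects into $K$. Every nontrivial normal subgroup of a nilpotent group meets the center, so the composition $U_p \to \wh{\Del} \to K$ is injective. As $U_p$ is an iterated extension of $2n-1$ copies of $\bbZ_p$, it has cohomological dimension $2n-1$. Thus $H^j(U_p, \bbF_p) \neq 0$ for $j \le 2n-1$ \cite[\S I.4.1]{Serre}.

Let $M$ be the $K$-module coinduced from the trivial $U_p$-module $\bbF_p$. The Shapiro isomorphism factors as
\[
H^j(K, M) \lra H^j(\wh{\Del}, M) \lra H^j(U_p, M) \lra H^j(U_p, \bbF_p).
\]
Hence $H^j(\wh{\Del}, M) \neq 0$ for $j \le 2n-1$, and Lemma \ref{lem:Devissage} completes the proof.
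\end{proof}

For Theorem \ref{thm:Main2}, let $\calP^j(\Gam) \subseteq H^j(\Gam, \bbZ)$ be the group of classes whose reduction modulo $m$ comes from $H^j(\wh{\Gam}, \bbZ/m)$ for every $m \ge 1$. These classes form a subring containing $H^1(\Gam, \bbZ)$. They are preserved by restriction to, and corestriction from, finite index subgroups, since both operations commute with \eqref{eq:Good}.

\begin{lem}\label{lem:Rank}
If $\Gam$ is a cocompact lattice, then $\dim H^j(\wh{\Gam}, \bbF_p) \ge \operatorname{rank} \calP^j(\Gam)$ for every prime $p$.
\end{lem}

\begin{proof}
Let $h$ be the dimension, which can be assumed finite, and let $r$ be the rank. Induction on $s$ gives $|H^j(\wh{\Gam}, \bbZ/p^s)| \le p^{sh}$. The group $H^j(\Gam, \bbZ)$ is finitely generated. By the elementary divisor theorem, there is a $c > 0$ independent of $s$ such that the image of $\calP^j(\Gam)$ in
\[
H^j(\Gam, \bbZ)/p^s \subseteq H^j(\Gam, \bbZ/p^s)
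\]
has at least $c\,p^{sr}$ elements. So $c\,p^{sr} \le p^{sh}$ for all $s$, and $r \le h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main2}]
If $b_1(\Gam) = 0$, then $H^1(\wh{\Gam}, \bbF_p) = 0$ for large $p$. Suppose that $b_1(\Gam) > 0$. This condition passes to finite index subgroups, so it suffices to prove nonvanishing for $\Del = \Gam$.

The first step is Eyssidieux's observation that the Albanese map is virtually an immersion; see \cite{LIP}. There is a nonzero holomorphic $1$-form on $\bbB^n$ invariant under a finite index subgroup of $\Gam$. Its translates by $\PU(n,1)$ span every cotangent space, and the commensurator of $\Gam$ is dense. Therefore finitely many translates by the commensurator span the cotangent spaces at all points of a compact fundamental domain for $\Gam$. Choose a torsion-free normal subgroup $\Gam_1 \le \Gam$ of finite index fixing these forms. The holomorphic $1$-forms on $\Gam_1 \bs \bbB^n$ make up a $\Gam$-stable space, so they span every cotangent space. For an $L^2$-orthonormal basis $\{\alpha_t\}$ of this space,
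\[
\omega = \sqrt{-1} \sum\nolimits_t \alpha_t \wedge \ol{\alpha}_t
\]
is a $\Gam$-invariant K\"ahler form. Its class lies in $\calP^2(\Gam_1) \otimes \bbR$, and hence in $\calP^2(\Gam) \otimes \bbR$ by corestriction.

Now $\omega^i \neq 0$ for $i \le n$, and multiplication by $\omega^i$ is injective on $H^1(\Gam, \bbR)$ for $i \le n-1$ by the hard Lefschetz theorem. Thus $\calP^j(\Gam)$ has positive rank for even $j \le 2n$ and rank at least $b_1(\Gam)$ for odd $j < 2n$. Lemma \ref{lem:Rank} proves the equivalence, and also the dimension bound in odd degrees.

For the bound in even degrees, let $n \ge 2$ and $\Del \le \Gam_1$. Choose holomorphic $1$-forms $\alpha, \alpha'$ on $\Del \bs \bbB^n$ with $\alpha \wedge \alpha' \neq 0$. The map $\beta \mapsto (\alpha \wedge \beta, \alpha' \wedge \beta)$ is injective on $H^{1,0}$, so cup products span a subspace of $H^{2,0}$ of dimension at least $b_1(\Del)/4$. Adding its complex conjugate shows that $\calP^2(\Del)$ has rank at least $b_1(\Del)/2$. Hard Lefschetz carries this to all even degrees $2 \le j \le 2n-2$, and Lemma \ref{lem:Rank} applies again.
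\end{proof}

\section{The uniformizing local system}\label{sec:Local}

This section realizes the uniformizing flat bundle of a compact ball quotient, with its Hodge filtration, by a $p$-adic local system. It starts with the required $p$-adic Hodge theory.

Let $L \subseteq k$ be $p$-adic fields and $Z$ be a smooth projective geometrically connected variety over $k$. An \emph{$L$-local system} $\bbV$ on $Z$ is a continuous representation of $\pi_1(Z)$ on a finite-dimensional $L$-vector space. Let $\Oh$ and $\OB$ be the completed structure sheaf and the de Rham period sheaf on the pro-\'etale site of the rigid space $Z^{\mathrm{an}}$ \cite{Scholze}. Tate twists are written $\Oh(i)$.

Suppose that $\bbV$ is de Rham as a $\bbQ_p$-local system \cite[Def.\ 8.3]{Scholze}. Then $L \otimes_{\bbQ_p} k$ acts on the associated filtered flat bundle. Let $D(\bbV)$ be the direct summand on which it acts through the multiplication map $L \otimes_{\bbQ_p} k \to k$. By GAGA this is an algebraic vector bundle on $Z$. It has an integrable connection $\nabla$ and a decreasing filtration by subbundles with $\nabla F^i \subseteq F^{i-1} \otimes \Omega^1$, and there is an isomorphism
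\begin{equation}\label{eq:Comparison}
\bbV \otimes_L \OB \cong D(\bbV) \otimes_{\calO_Z} \OB
\end{equation}
respecting filtrations and connections. The connection induces $\calO_Z$-linear maps $\theta : \gr^i D(\bbV) \to \gr^{i-1} D(\bbV) \otimes \Omega^1$.

The functor $D$ preserves ranks and commutes with pullback, duals, tensor products, and hence exterior powers \cite[\S 3]{LZ}. Taking the same summand in Scholze's comparison theorem \cite[Thm.\ 8.4]{Scholze} gives
\begin{equation}\label{eq:Dim}
\dim_L H^i(Z_{\ol{k}}, \bbV) = \dim_k H^i_{\mathrm{dR}}(Z, D(\bbV)).
\end{equation}
The first part of the next lemma is the usual relative Hodge--Tate filtration; compare \cite[\S 2.2]{CS}.

\begin{lem}\label{lem:HT}
Let $\bbV$ be a de Rham $L$-local system on $Z$.
\begin{enumerate}
\item The sheaf $\bbV \otimes_L \Oh$ has a finite increasing filtration whose $i^{th}$ graded piece is $\gr^i D(\bbV) \otimes \Oh(-i)$.
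\item If $\calN$ is a line bundle and $f : \calN \to \gr^i D(\bbV)$ is nonzero with $\theta \circ f = 0$, then there is a nonzero map $\calN \otimes \Oh(-i) \to \bbV \otimes_L \Oh$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Poincar\'e lemma \cite[Cor.\ 6.13]{Scholze}, the complex $\gr^{m - \bullet} \OB \otimes \Omega^\bullet$ resolves $\Oh(m)$. Take $\gr^0$ of the de Rham complexes of the two sides of \eqref{eq:Comparison}. This shows that $\bbV \otimes_L \Oh$ is resolved by the complex whose term in degree $s$ is
\[
\bigoplus\nolimits_i \gr^i D(\bbV) \otimes \gr^{-i-s} \OB \otimes \Omega^s,
\]
with differential $\theta \otimes 1 + 1 \otimes \gr \nabla$. The summands with $i \le m$ form a subcomplex, and the successive quotients resolve $\gr^m D(\bbV) \otimes \Oh(-m)$. This proves the first part. For the second, $f$ gives a nonzero map from $\calN \otimes \Oh(-i)$ to the term of degree zero, and both parts of the differential kill its image.
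\end{proof}

\begin{lem}\label{lem:Negative}
Suppose $Z$ is a curve and $\bbV$ is a de Rham $L$-local system such that $\pi_1(Z_{\ol{k}})$ preserves no line in $\bbV \otimes_L \bbC_p$. If $\calN$ and $f$ are as in Lemma \ref{lem:HT}, then $\deg \calN < 0$.
\end{lem}

\begin{proof}
Suppose not. After enlarging $k$ and replacing $\calN$ with a subsheaf, one can assume that $\deg \calN = 0$. Let $\wt{Z}$ be the inverse limit of all pointed connected finite \'etale covers of $Z_{\bbC_p}^{\mathrm{an}}$. Two known facts are needed: $H^0(\wt{Z}, \Oh) = \bbC_p$, and for every degree zero line bundle $\calN$ on a smooth projective curve over $\bbC_p$, the sheaf $\calN \otimes \Oh$ is trivial on $\wt{Z}$. See \cite[\S\S 4--5]{Heuer}; the second fact goes back to Deninger and Werner \cite{DW}.

Thus the source and target of the nonzero map in Lemma \ref{lem:HT} are both free on $\wt{Z}$. Taking sections over $\wt{Z}$ gives a nonzero $\pi_1(Z_{\ol{k}})$-equivariant map from a one-dimensional $\bbC_p$-vector space to $\bbV \otimes_L \bbC_p$. This contradicts the hypothesis.
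\end{proof}

Now let $\Gam < \SU(n,1)$ be a torsion-free cocompact lattice with $n \ge 2$, and set $X_\bbC = \Gam \bs \bbB^n$. The inclusion $\rho_0 : \Gam \to \SL_{n+1}(\bbC)$ defines a flat bundle $\calV$ on $X_\bbC$. Viewing $\bbB^n$ as the space of negative lines in $\bbC^{n+1}$ gives a tautological line subbundle $\calL \subset \calV$; put $\calQ = \calV / \calL$. The connection induces an isomorphism
\begin{equation}\label{eq:KS}
T \otimes \calL \cong \calQ,
\end{equation}
where $T$ is the tangent bundle. Taking determinants shows that $\calL^{n+1}$ is the canonical bundle, so $\calL$ is ample. The rational Chern classes of the flat bundle $\calV$ vanish, and therefore
\begin{equation}\label{eq:Degree}
\int_{X_\bbC} c_n(\calQ) = (-1)^n \int_{X_\bbC} c_1(\calL)^n \neq 0.
\end{equation}
Degrees of sheaves on $X_\bbC$ are taken with respect to $\calL$. Since $X_\bbC$ is K\"ahler--Einstein, $T$ is semistable \cite[\S V.8]{Kobayashi}. Hence $\calQ$ is semistable, and $\deg \calQ = -\deg \calL < 0$.

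\begin{thm}\label{thm:Local}
There are $p$-adic fields $L \subseteq k$, a model $X$ of $X_\bbC$ over $k$, and a de Rham $L$-local system $\bbV$ of rank $n+1$ on $X$ such that $\gr^0 D(\bbV)$ and $\gr^1 D(\bbV)$ are models of $\calQ$ and $\calL$, respectively.
\end{thm}

\begin{proof}
Let $\calR$ be the set of conjugacy classes of representations $\rho : \Gam \to \SL_{n+1}(\bbC)$ with Zariski dense image and $H^1(\Gam, \Ad \rho) = 0$, where $\Ad \rho$ is the action on $\mathfrak{sl}_{n+1}$. Each class is an open orbit in the representation variety, so $\calR$ is finite. Borel density and Weil's vanishing theorem \cite{Weil} give $\rho_0 \in \calR$; this is where $n \ge 2$ is used. Choose a model $X$ over a $p$-adic field $k$ with a rational point, so that $\pi_1(X) = \wh{\Gam} \rtimes \Gal_k$. The fields $k$ and $L$ will be enlarged finitely many times.

\medskip
\noindent\emph{Step 1: Each $\rho \in \calR$ is the restriction to $\Gam$ of a de Rham local system $\bbV_\rho$ on $X$.}

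Esnault and Groechenig proved that an irreducible complex local system on a smooth projective variety, with finite order determinant and $H^1(\Ad) = 0$, is defined over the algebraic integers \cite[Thm.\ 1.1]{EG}. So, after conjugation, $\rho$ extends to a continuous map $\wh{\Gam} \to \SL_{n+1}(\calO_L)$ for some $L$.

The extension to $\pi_1(X)$ follows Simpson \cite[Thm.\ 4]{Simpson}. For $\sigma \in \Gal_k$, put $\rho^\sigma(\gamma) = \rho(\sigma \gamma \sigma^{-1})$. Then $\rho^\sigma(\Gam)$ is dense in $\rho(\wh{\Gam})$, hence Zariski dense. Since $\Gam$ is finitely generated, $\Gam$ and $\wh{\Gam}$ have the same $H^1$ with coefficients in a continuous $L$-representation of $\wh{\Gam}$. It follows that $\rho^\sigma \in \calR$, so $\Gal_k$ acts on the finite set $\calR$. Stabilizers are closed, because classes are determined by their traces, and so they are open.

After enlarging $k$, there is therefore a unique $A_\sigma \in \PGL_{n+1}(L)$ with $\rho^\sigma = A_\sigma \rho A_\sigma^{-1}$. The map $\sigma \mapsto A_\sigma$ is a homomorphism, and it is continuous because $\rho(\Gam)$ spans the matrix algebra. As $\SL_{n+1}(L) \to \PGL_{n+1}(L)$ is a local isomorphism, this homomorphism lifts to $\SL_{n+1}(L)$ after enlarging $k$ again. Thus $\rho$ extends to $\pi_1(X)$.

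Petrov proved that a geometrically irreducible $\ol{\bbQ}_p$-local system on a smooth geometrically connected variety over $k$ becomes de Rham after twisting by a character of $\Gal_k$ \cite[Thm.\ 1]{Petrov}. Let $\bbV_\rho$ be such a twist. Enlarge $L$ and then $k$ so that one pair $L \subseteq k$ works for all $\rho \in \calR$. Write $D_\rho$ for the filtered flat bundle on $X_\bbC$ obtained from $D(\bbV_\rho)$ by extending scalars to $\ol{\bbQ}_p \cong \bbC$.

\medskip
\noindent\emph{Step 2: If $1 \le r \le n$ and $\calN \subseteq \gr^i \bigwedge^r D_\rho$ is a coherent subsheaf of rank one killed by $\theta$, then $\deg \calN < 0$.}

Let $Z$ be a general complete intersection curve for a very ample power of $\calL$. Then $\calN|_Z$ is a line bundle with a nonzero map to $\gr^i \bigwedge^r D_\rho|_Z$, and all these data descend to a finite extension of $k$. By the Lefschetz theorem, the fundamental group of $Z$ maps onto $\Gam$. Its image under $\rho$ is therefore Zariski dense, so it preserves no line in $\bigwedge^r \bbC_p^{n+1}$. Apply Lemma \ref{lem:Negative} to $\bigwedge^r \bbV_\rho|_Z$.

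\medskip
\noindent\emph{Step 3: There is a $\rho \in \calR$ with $D_\rho \cong \calV$ as flat bundles.}

The flat bundle $D_\rho$ has trivial determinant, since $\det \bbV_\rho$ is pulled back from $\Spec k$. It is also irreducible. Otherwise the determinant of a flat subbundle would be a flat line subbundle $\calN \subset \bigwedge^r D_\rho$ with $1 \le r \le n$. If $i$ is maximal with $\calN \subseteq F^i$, then $\calN$ injects as a sheaf into $\gr^i$, and it is killed by $\theta$ because $\nabla \calN \subseteq F^i \otimes \Omega^1$. Flat line bundles have degree zero, which contradicts Step 2.

The Zariski closure of the monodromy of $D_\rho$ is thus a reductive subgroup of $\SL_{n+1}(\bbC)$. By \eqref{eq:Dim} with $i = 0$, its invariants in each tensor product of copies of $\bbC^{n+1}$ and its dual have the same dimension as those of $\SL_{n+1}(\bbC)$. A reductive subgroup is determined by these invariants \cite[Prop.\ 3.1]{Deligne}, so the monodromy is Zariski dense. Equation \eqref{eq:Dim} with $i = 1$, applied to $\Ad \bbV_\rho$, now shows that the monodromy of $D_\rho$ belongs to $\calR$.

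This defines a map $\calR \to \calR$. It is injective, by \eqref{eq:Dim} with $i = 0$ applied to $\Hom(\bbV_\rho, \bbV_{\rho'})$. Since $\calR$ is finite, $\rho_0$ is in its image.

\medskip
\noindent\emph{Step 4: The filtration.}

This is the standard uniqueness argument for filtrations with stable associated graded; compare \cite{Simpson2}. Identify $D_\rho$ with $\calV$ using Step 3. Besides $F^\bullet$, the bundle $\calV$ has the filtration $E^\bullet$ with $E^0 = \calV$, $E^1 = \calL$, and $E^2 = 0$. Let $a$ be the largest integer such that $E^i \subseteq F^{i+a}$ for all $i$. Replacing $\bbV_\rho$ by a Tate twist $\bbV$, one can assume $a = 0$. The identity of $\calV$ then induces a graded map
\[
\phi : \calQ \oplus \calL = \gr_E \calV \lra \gr_F \calV
\]
that commutes with $\theta$ and is nonzero by maximality of $a$.

Let $\calK$ be its kernel and $\calI$ its image. If $\calK \cap \calL \neq 0$, then \eqref{eq:KS} forces $\calK$ to have full rank, so $\phi = 0$. Hence $\calK \subseteq \calQ$. Semistability of $\calQ$ gives $\deg \calK \le 0$, and so $\deg \calI \ge 0$.

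Let $r \ge 1$ be the rank of $\calI$. The image of $\bigwedge^r \calI$ in $\gr_F \bigwedge^r \calV$ has rank one and the same degree as $\calI$. It lies in a single graded piece and is $\theta$-stable, so it is killed by $\theta$. Step 2 forces $r = n+1$. Then $\det \phi$ is a nonzero map between trivial line bundles on a projective variety, so $\phi$ is an isomorphism.
\end{proof}

\section{Chern classes}\label{sec:Chern}

Consider perfectoid spaces over $\bbQ_p$ with the $v$-topology \cite{Diamonds}, and continue to write $\Oh$ for the structure sheaf. For a stack $Z$ on this site, let $Z_v$ be the topos of sheaves on perfectoid spaces over $Z$. A \emph{$v$-bundle} on $Z$ is a locally free $\Oh$-module of finite rank in $Z_v$. Two kinds of $Z$ are needed.

The first is $Y^{\mathrm{an}}$, for $Y$ a smooth projective variety over a $p$-adic field. Here
\[
H^*(Y^{\mathrm{an}}_v, \mu_q^{\otimes i}) = H^*_{\text{\'et}}(Y, \mu_q^{\otimes i})
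\]
by \cite[\S\S 14--15]{Diamonds} and \cite[Thm.\ 3.7.2]{Huber}. Exact sequences of locally free $\Oh$-modules on the pro-\'etale site pull back to exact sequences of $v$-bundles.

The second is the quotient stack $B_G = [\Spa \bbC_p / G]$, where $G$ is a profinite group acting through a continuous homomorphism $G \to \Gal_k$. The \v{C}ech nerve of $\Spa \bbC_p \to B_G$ consists of the spaces $G^s \times \Spa \bbC_p$. These are strictly totally disconnected, so they have no higher cohomology with coefficients in $\mu_q^{\otimes i}$ \cite[\S\S 7, 14]{Diamonds}. Hence, functorially in $G$,
\[
H^*\big((B_G)_v, \mu_q^{\otimes i}\big) = H^*(G, \mu_q^{\otimes i}).
\]
A continuous semilinear representation of $G$ on a finite-dimensional $\bbC_p$-vector space is a descent datum, so it defines a $v$-bundle on $B_G$.

\begin{lem}\label{lem:Chern}
A $v$-bundle $\calW$ of rank $r$ on $Z$ has Chern classes $c_i(\calW) \in H^{2i}(Z_v, \mu_q^{\otimes i})$, which vanish for $i > r$. They commute with pullback and satisfy the Whitney formula for short exact sequences. The first Chern class of a line bundle is its boundary in the Kummer sequence. For a vector bundle on a variety $Y$ as above, the associated $v$-bundle has the usual \'etale Chern classes.
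\end{lem}

\begin{proof}
Send a scheme $S$ of finite type over $\bbQ_p$ to the $v$-sheaf represented by $S^{\mathrm{an}}$. This functor preserves finite limits and takes \'etale covers to $v$-covers. It therefore defines a morphism from $Z_v$ to the big \'etale topos of schemes of finite type over $\bbQ_p$. Under this morphism, $\mu_q$ pulls back to $\mu_q$ and $\GL_r$ pulls back to $\GL_r(\Oh)$.

The frames of $\calW$ form a $\GL_r(\Oh)$-torsor, which defines a morphism from $Z_v$ to the \'etale classifying topos $B\GL_r$. Define $c_i(\calW)$ as the pullback of the universal \'etale Chern class; compare \cite{Grothendieck}. A short exact sequence of $v$-bundles is locally split, so it is classified by a morphism to $BP$ for a parabolic subgroup $P \le \GL_r$. The Whitney formula is pulled back from the one on $BP$. The other assertions are immediate from the construction.
\end{proof}

The crucial point is that the Tate twist $\Oh(1)$ has a nontrivial first Chern class. For a $p$-adic field $k$, let
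\[
\eta_k = c_1(\Oh(1)) \in H^2(\Gal_k, \mu_q)
\]
be its class on $B_{\Gal_k}$. Let $\inv_k : H^2(\Gal_k, \mu_q) \to \bbZ/q$ be the isomorphism of local class field theory.

\begin{lem}\label{lem:Eta}
With $e = 2(p-1)$, one has $\inv_k(e\, \eta_k) = \pm e\, [k : \bbQ_p]$.
\end{lem}

\begin{proof}
Restriction multiplies invariants by the degree, so assume $k = \bbQ_p$. Let $\chi$ be the cyclotomic character and $u = 1 + 2p$, a topological generator of $1 + 2p\bbZ_p$. Then $\chi^e = u^\lambda$ for a continuous homomorphism $\lambda : \Gal_k \to \bbZ_p$. Up to sign, $e\, \eta_k$ is the Kummer boundary of the cocycle $\sigma \mapsto u^{\lambda(\sigma)} \in \bbC_p^\times$.

Choose $w \in \ol{\bbQ}_p$ with $w^q = u$. Since $q$ is a power of $p$, the element $w$ is a principal unit. Thus $\sigma \mapsto w^{\lambda(\sigma)}$ is a well-defined continuous $q^{th}$ root of the cocycle. Its coboundary is
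\[
(\sigma, \tau) \longmapsto \big(\sigma(w)/w\big)^{\lambda(\tau)},
\]
the cup product of the Kummer class of $u$ with $\lambda$ modulo $q$. This class has invariant $\pm \lambda(\mathrm{rec}(u))$, where $\mathrm{rec}$ is the reciprocity map \cite[Ch.\ XIV, \S 1]{LocalFields}. Finally, $\chi(\mathrm{rec}(u)) = u^{\pm 1}$ \cite[Ch.\ XIV, \S 7]{LocalFields}, so $\lambda(\mathrm{rec}(u)) = \pm e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Tech}]
Take $L$, $k$, $X$, and $\bbV$ from Theorem \ref{thm:Local}, and let $\rho$ be the representation of $\pi_1(X)$ defining $\bbV$. Let $k'$, $Y$, and $G$ be as in the statement, and put $\Pi = \pi_1(Y)$.

The inverse limit of the pointed connected finite \'etale covers of $Y$ is a $\Pi$-torsor over $Y^{\mathrm{an}}$. These covers include all finite extensions of the ground field, so the torsor has a $\Pi$-equivariant map to $\Spa \bbC_p$. This gives morphisms
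\[
Y^{\mathrm{an}} \lra B_\Pi \lra B_G \lra B_{\Gal_{k'}}.
\]
Since $L \subseteq k'$, the group $G \le \GL_{n+1}(L) \times \Gal_{k'}$ acts semilinearly on $L^{n+1} \otimes_L \bbC_p$. The resulting $v$-bundle $\calW$ on $B_G$ pulls back to $\bbV \otimes_L \Oh$ on $Y^{\mathrm{an}}$. The pullback of
\[
c_{n+1}(\calW) \in H^{2n+2}\big(G, \mu_q^{\otimes (n+1)}\big)
\]
to $Y^{\mathrm{an}}$ factors through inflation to $\Pi$. It therefore suffices to show that $c_{n+1}(\bbV \otimes_L \Oh)$ is nonzero on $Y$ for large $q$.

Write $\calQ_Y$ and $\calL_Y$ for the pullbacks of $\gr^0 D(\bbV)$ and $\gr^1 D(\bbV)$ to $Y$. Lemma \ref{lem:HT} gives an exact sequence
\[
0 \lra \calQ_Y \otimes \Oh \lra \bbV \otimes_L \Oh \lra \calL_Y \otimes \Oh(-1) \lra 0.
\]
If $f : Y \to \Spec k'$ is the structure map, then Lemma \ref{lem:Chern} yields
\[
c_{n+1}(\bbV \otimes_L \Oh) = c_n(\calQ_Y) \cup \big(c_1(\calL_Y) - f^* \eta_{k'}\big).
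\]
The term $c_n(\calQ_Y) \cup c_1(\calL_Y)$ comes from the Chow group of cycles of codimension $n+1$ on the $n$-dimensional variety $Y$, so it is zero. Apply the trace map
\[
f_* : H^{2n+2}_{\text{\'et}}\big(Y, \mu_q^{\otimes (n+1)}\big) \lra H^2(\Gal_{k'}, \mu_q).
\]
The projection formula gives
\[
f_*\, c_{n+1}(\bbV \otimes_L \Oh) = -d\, \eta_{k'},
\]
where $d$ is the degree of the zero-cycle $c_n(\calQ_Y)$. This integer is the degree of $Y \to X_{k'}$ times the number in \eqref{eq:Degree}, so it is nonzero and independent of $q$. By Lemma \ref{lem:Eta}, $d\, \eta_{k'} \neq 0$ as soon as $q$ does not divide $d\, e\, [k' : \bbQ_p]$. This proves Theorem \ref{thm:Tech}, and with it Theorem \ref{thm:Main}.
\end{proof}

\end{document}
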